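\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qu}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
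\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Non-invariance for hyperbolic varieties]{Non-invariance of the Brauer--Manin obstruction for all hyperbolic varieties with trivial Albanese}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assume the weak Bombieri--Lang conjecture. Let $X$ be a smooth projective variety over a number field $K$, all of whose geometrically integral $K$-subvarieties are of general type. If $X(K)=\emptyset$ and the Albanese variety of $X$ is trivial, we prove that over infinitely many finite extensions $X$ has no rational point, although it has a nonempty Brauer--Manin set and a zero-cycle of degree one. If the geometric fundamental group is finite, the same holds for the \'etale Brauer--Manin set. When the Albanese image is a curve and $\dim X>1$, we also assume Stoll's conjecture and determine exactly when the Brauer--Manin obstruction suffices over every finite extension. We prove a parallel result for weak approximation. No finiteness of Brauer groups is assumed.
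\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A smooth projective variety $X$ over a number field $K$ comes with inclusions
$$X(K)\subset X(\AA_K)^{\et,\Br}\subset X(\AA_K)^{\Br}\subset X(\AA_K).$$
We say that the Brauer--Manin obstruction is \emph{sufficient} for $X$ if $X(\AA_K)^{\Br}\neq\emptyset$ implies $X(K)\neq\emptyset$. Stoll's conjecture \cite[Conjecture 9.1]{St07} implies that it is sufficient for every curve. In higher dimension it can fail \cite{Sk99}, and so can its \'etale refinement \cite{Po10,HS14}. Simply connected failures were obtained by Sarnak and Wang \cite{SW95} and Poonen \cite{Po01} from Lang's conjectures, and by Smeets \cite{Sm17} from the $abc$ conjecture.

Liang \cite{Li18} showed that weak approximation with Brauer--Manin obstruction can be lost when the ground field is enlarged. Wu \cite{Wu21}, assuming Stoll's conjecture, found for every nontrivial extension a surface that loses this property, and a surface that loses sufficiency. These varieties are built for the purpose. They fibre over a curve with finitely many rational points, and the fibres over those points are chosen by hand.

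\subsection{Questions}
Such constructions do not say whether non-invariance is exceptional. We therefore fix the variety and let the field vary.

\begin{qu}\label{q:HP}
For which $X$ is the Brauer--Manin obstruction sufficient for $X_L$ for every finite extension $L/K$?
\end{qu}

\begin{qu}\label{q:WA}
For which $X$ does every $X_L$ satisfy weak approximation with Brauer--Manin obstruction off some finite set of places?
\end{qu}

Colliot-Th\'el\`ene's conjecture predicts that rationally connected varieties have both properties. We study the opposite end of the classification. Call $X$ \emph{hyperbolic over $K$} if every geometrically integral closed $K$-subscheme of $X$ is of general type, a point being of general type by convention. Varieties with ample cotangent bundle are examples. So are surfaces of general type containing no geometrically integral $K$-curve of geometric genus at most one.

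\subsection{Main results}
The theorems below assume the weak Bombieri--Lang conjecture (Conjecture \ref{conj:BL}). A stronger statement has recently been announced \cite{OAI26}. We have not examined that work, so we keep the conjecture as an explicit hypothesis.

\subsubsection{An answer to Question \ref{q:HP}}

\begin{theorem}\label{thm:A}
Assume Conjecture \ref{conj:BL}. Let $X$ be a smooth projective variety, hyperbolic over $K$, with $H^1(X,\Ocal_X)=0$ and $X(K)=\emptyset$. Then there are finite extensions $L/K$ of arbitrarily large degree such that
\begin{itemize}
\item $X(L)=\emptyset$,
\item $X(\AA_L)^{\Br}\neq\emptyset$,
\item $X_L$ has a zero-cycle of degree one.
\end{itemize}
If $\pi_1(\overline X)$ is finite, one can also require $X(\AA_L)^{\et,\Br}\neq\emptyset$.
\end{theorem}

So in this class \emph{every} variety with a Brauer--Manin obstruction to the Hasse principle exhibits the phenomenon found by Wu. Over any number field this includes simply connected surfaces (Subsection \ref{ex:1}).

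In general, let $X\to Y$ be the Stein factorization of the map from $X$ to its Albanese torsor. We call $Y$ the \emph{Albanese base} of $X$.

\begin{theorem}\label{thm:B}
Assume Conjecture \ref{conj:BL}. Let $X$ be a smooth projective variety, hyperbolic over $K$, whose Albanese base $Y$ satisfies $\dim Y<\dim X$.
\begin{enumerate}
\item If there is no $K$-rational map $Y\dashrightarrow X$, then there are extensions $L/K$ of arbitrarily large degree with the three properties listed in Theorem \ref{thm:A}.
\item Suppose that $\dim Y\leq 1$. If $Y$ is a curve, assume Stoll's conjecture for all $Y_L$. Then the Brauer--Manin obstruction is sufficient for every $X_L$ if and only if there is a $K$-morphism $Y\to X$.
\end{enumerate}
\end{theorem}

With no condition on the Albanese map, we show that every pointless smooth projective variety that is hyperbolic over $K$ violates the Hasse principle over some extension (Corollary \ref{cor:Clark}). Clark \cite{Cl09} raised this problem for curves. We do not answer Question \ref{q:HP} when the Albanese map is generically finite; that case contains Stoll's problem for curves.

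\subsubsection{An answer to Question \ref{q:WA}}

\begin{theorem}\label{thm:C}
Assume Conjecture \ref{conj:BL}. Let $X$ be a smooth projective $K$-variety, hyperbolic over $\overline K$, whose Albanese map is not finite. Then there are extensions $L/K$ of arbitrarily large degree such that $X(L)\neq\emptyset$ and $X_L$ fails weak approximation with Brauer--Manin obstruction off every finite set of places.
\end{theorem}

\subsubsection{Main ideas behind the proofs}
We must enlarge the field enough to remove every obstruction, without creating a rational point. The Bombieri--Lang conjecture concerns one field at a time, so it does not directly say how to do this.

We place the candidate fields in a family and take the Weil restriction of $X$. Over a rational base the total space may have many rational points. We therefore pull the family back to a power of an elliptic curve, by a rational map with a base point at the origin. Over this base, the conjecture forces almost all rational points to lie on \'etale multisections. Blowing up the origin then shows that a multisection with a rational point over the origin would give a rational point of $X$. The structure argument in Proposition \ref{prop:ab} follows Kawamata \cite{Ka81} and Koll\'ar \cite{Ko93}. The closest arithmetic precedents are Diophantine stability for curves \cite{MR18}, the weak Hilbert property of abelian varieties \cite{CZ17,CDJLZ}, and the question of arithmetic surjectivity \cite{GHMS}.

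To remove the obstruction, we choose a suitable curve $C\to X$ and an adelic point of $C$ over $L$ whose norm is linearly equivalent, at \emph{every} place, to one global divisor. Choosing $L$ so that no new Brauer classes matter is an idea of Liang \cite{Li13}; see also \cite{Ie21}. Here a large alternating Galois group and the exact linear equivalence replace the finiteness of the Brauer group.

\section{Notation and preliminaries}

All fields have characteristic zero. An \emph{$F$-variety} is a geometrically integral separated $F$-scheme of finite type, and a \emph{curve} is a variety of dimension one. A \emph{subvariety} of an $F$-scheme is a closed subscheme that is an $F$-variety. A bar denotes base change to an algebraic closure. For a number field $k$ we write $\AA_k$ for its ad\`eles, $\Gamma_k$ for its absolute Galois group, and $\Ocal_v\subset k_v$ for its completions. Affine space is $\Aff^d$. The symmetric and alternating groups are $\Sm_n$ and $\Alt_n$.

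\subsection{Hyperbolicity over a field}
The Kodaira dimension $\kappa$ is computed on a smooth projective model. We use the following known facts. In the first two, $V\to B$ is a dominant morphism of varieties with geometrically integral generic fibre $G$.
\begin{itemize}
\item[(K1)] If $V$ is of general type, so is $G$ (easy addition). More generally, so is any subvariety of $V_{F'}$ that dominates $V$, for any extension $F'$ of the ground field. Such a subvariety is the generic member of a covering family, and one cuts the parameter space until the family is generically finite over $V$.
\item[(K2)] If $G$ or $B$ is of general type, then $\kappa(V)\geq\kappa(G)+\kappa(B)$ \cite{Ko87,Vi83}.
\item[(K3)] A variety with a generically finite map onto a subvariety of an abelian variety has $\kappa\geq0$. If $\kappa=0$, it is geometrically birational to an abelian variety \cite{Ka81}.
\end{itemize}

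\begin{definition}
A projective $F$-scheme $W$ is \emph{hyperbolic over $F$} if all of its subvarieties are of general type. In particular, finite $F$-schemes are hyperbolic over $F$.
\end{definition}

\begin{lemma}\label{lem:hyp}
Let $W$ be hyperbolic over $F$.
\begin{enumerate}
\item If $F'/F$ is a regular extension, then $W_{F'}$ is hyperbolic over $F'$.
\item If $F/F_0$ is finite, then $\Res_{F/F_0}W$ is hyperbolic over $F_0$.
\item Let $B$ be an $F$-variety that is geometrically unirational or a torsor under an abelian variety. If $W(F)=\emptyset$, then $W(F(B))=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\subset W_{F'}$ be a subvariety, and let $V$ be the closure of its image in $W$. The field $F(V)$ lies in $F'(Z)$, which is regular over $F$. So $V$ is a subvariety of $W$, and (K1) applies.

(2) Let $Z$ be a subvariety of the Weil restriction. The image of $Z_F$ in $W$ is a subvariety. Let $V_1,\dots,V_r$ be its conjugates over $\overline F$; they are of general type. Then $\overline Z\subset V_1\times\dots\times V_r$ dominates each factor. We show by induction on $r$ that any such subvariety is of general type. A component of the geometric generic fibre of $\overline Z\to V_1$ has projections of general type by (K1), so it is of general type by induction. The base of the Stein factorization is generically finite over $V_1$, so it is of general type too. Now apply (K2).

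(3) The closure of the image of a rational map $B\dashrightarrow W$ is a subvariety $V$, hence of general type. If $B$ is geometrically unirational, then so is $V$, and $\dim V=0$. If $B$ is a torsor under an abelian variety, then (K2) and (K3) give $0=\kappa(B)\geq\dim V$. In both cases $V$ is an $F$-point.
\end{proof}

\subsection{\'Etale covers}

\begin{lemma}\label{lem:cover}
Let $V$ be a smooth $F$-variety. Let $N\subset\pi_1(\overline V)$ be an open subgroup that is normal in $\pi_1(V)$. There is a geometrically unirational $F$-variety $B$ such that the geometric cover defined by $N$ descends to a finite \'etale cover of $V_{F(B)}$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup of $\pi_1(V)$ that meets $\pi_1(\overline V)$ in $N$. It defines a connected Galois cover $V'\to V$, with group $G$ and field of constants $M$. Let $G_0$ be the kernel of $G\to\Gal(M/F)$. Let $G$ act on $M'=M(x_g:g\in G)$ through its action on $M$ and by permuting the variables. Put $F'=M'^G$. Then $F'\otimes_FM=M'^{G_0}$, so $F'$ is the function field of a geometrically unirational $F$-variety. By Galois descent, $(V'\times_M\Spec M')/G$ is a cover of $V_{F'}$ that becomes $V'_{M'}$ over $M'$.
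\end{proof}

Recall that an adelic point of $X_L$ lies in $X(\AA_L)^{\et,\Br}$ if, for every torsor over $X_L$ under a finite $L$-group scheme, it lifts to the Brauer--Manin set of some twist of that torsor.

\begin{lemma}\label{lem:etBr}
Let $V\to X_L$ be a morphism of smooth projective $L$-varieties with $\overline V$ simply connected. Then $V(\AA_L)^{\Br}$ maps into $X(\AA_L)^{\et,\Br}$.
\end{lemma}

\begin{proof}
The pullback to $V$ of a finite torsor comes from $\Spec L$. Hence $V\to X_L$ lifts to a twist of the torsor, and the claim follows by functoriality.
\end{proof}

\section{The Bombieri--Lang conjecture and specialization}

\begin{conjecture}[Bombieri--Lang, see \cite{La86}]\label{conj:BL}
If $V$ is a variety of general type and positive dimension over a number field $k$, then $V(k)$ is not Zariski dense in $V$.
\end{conjecture}

\begin{prop}\label{prop:ab}
Assume Conjecture \ref{conj:BL}. Let $A$ be an abelian variety over $K$, and let $a\colon Z\dashrightarrow A$ be a dominant map from a $K$-variety. Suppose that the components of its geometric generic fibre are of general type, and that $Z(K)$ is Zariski dense. Then $Z$ is birational over $A$ to a finite \'etale cover of $A$.
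\end{prop}

\begin{proof}
We may take $Z$ smooth and projective and $a$ a morphism. By (K2) and (K3), $\kappa(Z)\geq0$. We may assume that the Iitaka fibration $Z\to I$ is a morphism. Extend scalars to $\CC$, and let $G$ be a very general fibre of it, so that $\kappa(G)=0$.

The components of the general fibres of $G\to a(G)$ are components of general fibres of the map from $Z$ onto its image in $I\times A$. These fibre the general fibres of $a$, so they are of general type by (K1). By (K2) and (K3) they have dimension zero. Then (K3) shows that $G$ is birational to an abelian variety. Thus $a(G)$ is a translate of an abelian subvariety $B$. There are only countably many such subvarieties, so $B$ does not depend on $G$.

If $\kappa(Z)=0$, then $G=Z$ and the proposition follows. Suppose that $\kappa(Z)>0$. Choose a homomorphism $q\colon A\to B$ that restricts to an isogeny on $B$. The map $qa\colon G\to B$ is birational to an \'etale cover, of some degree $\delta$. This cover splits completely after pullback by $[\delta]\colon B\to B$.

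Let $Z'$ be a connected component of the pullback of $[\delta]$ along $qa\colon Z\to B$. Let $Z'\to I'\to I$ be the Stein factorization. A very general fibre of $Z'\to I'$ maps birationally onto $B$, so $Z'$ is birational to $I'\times B$. As $Z'\to Z$ is finite \'etale,
$$\kappa(I')=\kappa(Z')=\kappa(Z)=\dim I'>0.$$
The cover $Z'$ and its Iitaka fibration $Z'\to I'$ are defined over a number field. By the Chevalley--Weil theorem, $Z'$ has dense rational points over some number field. Then so does $I'$, against Conjecture \ref{conj:BL}.
\end{proof}

\subsection{Large sets of parameters}
Fix an elliptic curve $E/K$ with a point $P\in E(K)$ of infinite order. Fix a uniformizer $u\in K(E)$ at the origin and a $\QQ$-basis $\omega_1,\dots,\omega_e$ of $K$. Put $A=E^{e+1}$ and $\Lambda=(\ZZ P)^{e+1}$, and define
$$\varphi\colon A\dashrightarrow\Aff^1,\qquad (t_0,\dots,t_e)\mapsto\frac{\omega_1u(t_1)+\dots+\omega_eu(t_e)}{u(t_0)}.$$
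Let $\Phi\colon A^d\dashrightarrow\Aff^d$ be the product of $d$ copies of $\varphi$. It is dominant.

\begin{definition}
A set $\Sigma\subset K^d$ is \emph{large} if it contains $\Phi(m\Lambda^d\cap O)$ for some $m\geq1$ and some dense open $O\subset A^d$ on which $\Phi$ is defined.
\end{definition}

\begin{lemma}\label{lem:large}
\leavevmode
\begin{enumerate}
\item Finite intersections of large sets are large. The $K$-points of a dense open subset of $\Aff^d$ form a large set.
\item If $\Sigma\subset K^d\times K^{d'}$ is large, then the set of $b\in K^d$ whose fibre $\Sigma_b\subset K^{d'}$ is large is itself large.
\item A large set is dense in $\prod_{v\in S}K_v^d$ for every finite set of places $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), take $m$ and $O$ for $\Sigma$. If $t\in m\Lambda^d$ lies in the projection of $O$, then $m$ and $O_t$ show that $\Sigma_{\Phi(t)}$ is large.

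For (3), give $m\Lambda^d$ the topology induced by the compact group $\prod_{v\in S}A^d(K_v)$. Finitely many translates of any nonempty open subset cover $m\Lambda^d$, which is Zariski dense. So every nonempty open subset meets $O$. It therefore suffices to approximate any $c\in K$ by values of $\varphi$ on $m\Lambda$.

Write $c=\sum_{i\geq1}\omega_in_i/n_0$ with integers $n_i$. By compactness there are nonzero points $Q\in m\ZZ P$ tending to $0$ in $\prod_{v\in S}E(K_v)$. Then $u(n_iQ)/u(n_0Q)\to n_i/n_0$, and so $\varphi(n_0Q,\dots,n_eQ)\to c$.
\end{proof}

\begin{lemma}\label{lem:place}
Let $A'\to A^d$ be a connected finite \'etale cover with a $K$-point over $0$. Embed $F=K(\Aff^d)$ in $K(A')$ by $\Phi$. Then there is an $F$-place from $K(A')$ to $F$. In particular, $K(A')/F$ is regular.
\end{lemma}

\begin{proof}
Let $u_{ij}$, for $0\leq i\leq e$ and $1\leq j\leq d$, be the copies of $u$. They are local parameters at the given point of $A'$. The order of vanishing at that point is a valuation whose residue field is generated by the ratios of the $u_{ij}$. The field $F$ is generated by the ratios $\ell_j/u_{0j}$, where $\ell_j=\sum_{i\geq1}\omega_iu_{ij}$. The $2d$ linear forms $\ell_j,u_{0j}$ are linearly independent. So the valuation is trivial on $F$, and its residue field is purely transcendental over $F$. Compose with an $F$-place from this residue field to $F$.
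\end{proof}

\subsection{Fibres without rational points}

\begin{prop}\label{prop:spec}
Assume Conjecture \ref{conj:BL}. Let $U\subset\Aff^d_K$ be a dense open subset, with function field $F$. Let $\Wcal\to U$ be a projective morphism whose generic fibre $W$ is hyperbolic over $F$ and has no $F$-point. Then $\{t\in U(K):\Wcal_t(K)=\emptyset\}$ is large.
\end{prop}

\begin{proof}
Let $\Wcal'$ be the pullback of $\Wcal$ by $\Phi$ to a dense open subset of $A^d$. Call a closed subset of $\Wcal'$ \emph{negligible} if it has no $K$-point over $m\Lambda^d\cap O$, for some $m\geq1$ and some dense open $O$. We must show that $\Wcal'$ is negligible.

Suppose not, and take a minimal closed subset $Z$ that is not negligible, with its reduced structure. By minimality, $Z$ is irreducible and $Z(K)$ is dense in it. So $Z$ is a variety. It dominates $A^d$.

Let $A'$ be the normalization of $A^d$ in the algebraic closure of $K(A^d)$ inside $K(Z)$. Then $Z$ dominates $A'$, so $A'(K)$ is dense. By Proposition \ref{prop:ab}, the map $A'\to A^d$ is \'etale, say of degree $m$. Hence $A'$ is an abelian variety, and the image of $A'(K)$ is a coset of a subgroup containing $mA^d(K)$.

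If this coset does not contain $0$, it misses $m\Lambda^d$. The $K$-points of $Z$ over $m\Lambda^d$ then lie in the proper closed subset where $Z\dashrightarrow A'$ is undefined. That subset is negligible, so $Z$ is negligible, a contradiction.

Thus $A'$ has a $K$-point over $0$. By Lemmas \ref{lem:place} and \ref{lem:hyp}(1), $W_{K(A')}$ is hyperbolic over $K(A')$. The generic fibre of $Z\dashrightarrow A'$ is geometrically integral and birational to a subvariety of $W_{K(A')}$, so it is of general type. By Proposition \ref{prop:ab} again, $Z$ is birational to $A'$. Hence $W$ has a $K(A')$-point. Since $W$ is proper, the place of Lemma \ref{lem:place} specializes it to an $F$-point, a contradiction.
\end{proof}

\begin{cor}\label{cor:spec}
Assume Conjecture \ref{conj:BL}. Let $X$ be hyperbolic over $K$, and let $Y$ be a $K$-variety with $X(K(Y))=\emptyset$. Let $\pi\colon Y\to U$ be a finite \'etale map onto a dense open subset of $\Aff^d_K$. Then for a large set of $t\in U(K)$, the fibre $\pi^{-1}(t)$ is the spectrum of a field $L_t$ with $X(L_t)=\emptyset$.
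\end{cor}

\begin{proof}
Apply Proposition \ref{prop:spec} twice. First apply it to the finite \'etale $U$-scheme of nonempty proper subsets of the fibres of $\pi$. This has no generic section, because $Y$ is irreducible. Then apply it to $\Res_{Y/U}(X\times Y)$, whose generic fibre is hyperbolic by Lemma \ref{lem:hyp}(1) and (2).
\end{proof}

\section{Main results}

\subsection{Removing the Brauer--Manin obstruction}
This subsection uses no conjecture.

\subsubsection{Preparation lemmas}
Let $k$ be a number field, $V$ a smooth projective $k$-variety, and $C$ a smooth projective $k$-curve of genus $g$. Call a morphism $\iota\colon C\to V$ \emph{$H^1$-trivial} if
$$\iota^*\colon H^1(\overline V,\ZZ/m)\to H^1(\overline C,\ZZ/m)$$
is zero for all $m\geq1$. We use the same term over any field. By comparison with singular cohomology, there is an integer $r$ such that every $H^2(\overline V,\ZZ/m)$ is generated by $r$ elements.

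\begin{lemma}\label{lem:Br}
There is an integer $n_0(r)\geq5$ with the following property. Let $L/k$ have degree $n\geq n_0(r)$, and suppose that the group of its Galois closure contains $\Alt_n$. If $\iota$ is $H^1$-trivial, then $\iota^*\Br(V_L)$ lies in the image of $\Br(C)\oplus\Br(L)\to\Br(C_L)$.
\end{lemma}

\begin{proof}
Fix $m$ and put $H=H^2(\overline V,\mu_m)$. We first show that $H^{\Gamma_L}=H^{\Gamma_k}$. Otherwise $L$ meets the Galois extension cut out by $H$ in a field larger than $k$. Since $L/k$ has no intermediate field, $L$ lies in that extension. Then $\Alt_n$ is a subquotient of $\operatorname{Aut}(H)$, and hence of $\GL_r(\FF_\ell)$ for some prime $\ell$.

Choose $p\in\{2,3\}$ different from $\ell$. A $p$-subgroup of $\GL_r(\overline\FF_\ell)$ is conjugate to a group of monomial matrices. Its elementary abelian subquotients therefore have order at most $p^r\,r!$. But $\Alt_n$ contains $(\ZZ/p)^{\lfloor n/4\rfloor}$. This is impossible once $n$ is large in terms of $r$.

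Now work in the derived category of discrete $\Gamma_k$-modules, and put $\mathcal R=R\Gamma(\overline V,\mu_m)$. By Tsen's theorem, $\tau_{\geq1}R\Gamma(\overline C,\GG_m)=\Pic(\overline C)[-1]$. So $\iota$ induces a morphism
$$\tau_{\geq1}\mathcal R\to\Pic(\overline C)[-1].$$
Its restriction to $H^1(\overline V,\mu_m)[-1]$ is a homomorphism of Galois modules, and it vanishes because $\iota$ is $H^1$-trivial. Hence the morphism factors through $\tau_{\geq2}\mathcal R$. Taking hypercohomology in degree two gives, for finite extensions $k'/k$, maps
$$\rho_{k'}\colon H^{\Gamma_{k'}}\to H^1(k',\Pic\overline C)$$
that commute with restriction.

Let $\beta\in\Br(V_L)[m]$. Lift it to $H^2(V_L,\mu_m)$, and let $h\in H^{\Gamma_L}=H^{\Gamma_k}$ be the image of the lift. The class of $\iota^*\beta$ in $H^1(L,\Pic\overline C)$ is $\rho_L(h)$, which is the restriction of $\rho_k(h)$. As $H^3(k,\GG_m)=0$, the class $\rho_k(h)$ comes from some $\gamma\in\Br(C)$. Then $\iota^*\beta-\gamma_L$ comes from $\Br(L)$.
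\end{proof}

If $R$ is an \'etale algebra of degree $n$ over a field containing $k$, a point $x\in C(R)$ defines by pushforward an effective divisor $N(x)$ of degree $n$. At a finite place $v$, call an \'etale $k_v$-algebra \emph{mild} if it is unramified, or is the product of an unramified algebra and an algebra of degree two. Mildness is preserved by finite extension of $k_v$.

\begin{lemma}\label{lem:norm}
Let $n\geq2g+4$. There is a finite set $S$ of places of $k$, containing the archimedean ones, with the following property. Let $v\notin S$, let $R$ be a mild $k_v$-algebra of degree $n$, and let $D$ be a divisor of degree $n$ on $C_{k_v}$. Then there are infinitely many $x\in C(R)$ with $N(x)$ linearly equivalent to $D$.
\end{lemma}

\begin{proof}
Let $m\in\{n-2,n\}$. Let $B_m\subset\Aff^m$ be the space of separable monic polynomials of degree $m$, and let $B_m'\to B_m$ be the cover given by a root. Let $T_m\subset\Res_{B'_m/B_m}(C\times B'_m)$ be the open subscheme on which the $m$ geometric points of $C$ are distinct. Taking the class of $N(x)$ gives a morphism
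$$\nu\colon T_m\to B_m\times\Pic^m_C.$$
\'Etale locally on $B_m$, it is obtained from the \'etale map $C^m\smallsetminus\{\text{diagonals}\}\to\Sym^mC$ and the smooth map $\Sym^mC\to\Pic^m_C$. So $\nu$ is smooth.

A geometric fibre of $\nu$ parametrizes the ordered reduced divisors in a complete very ample linear system. It has dimension $m-g>0$. It is irreducible, because the monodromy group of the hyperplane sections of a curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}.

Spread $\nu$ out over the $S$-integers, keeping these properties, with a proper model of $\Pic^m_C$. Enlarge $S$ so that the following hold for $v\notin S$ and for both values of $m$:
\begin{itemize}
\item $C(k_v)\neq\emptyset$;
\item every unramified $k_v$-algebra of degree $m$ is defined by a point of $B_m(\Ocal_v)$;
\item every $\Ocal_v$-point of the target of $\nu$ has infinitely many lifts.
\end{itemize}
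The second condition only needs a large residue field. The other two follow from the Lang--Weil estimates and Hensel's lemma.

If $R$ is unramified, the lemma follows with $m=n$. Otherwise write $R=R_1\times R_2$, with $R_1$ unramified and $R_2$ of degree two. On $R_2$ use any point $Q\in C(k_v)$. On $R_1$ apply the case $m=n-2$ to the class of $D-2Q$.
\end{proof}

\begin{prop}\label{prop:BM}
Let $\iota\colon C\to V$ be $H^1$-trivial, let $n\geq\max(n_0(r),2g+4)$, and take $S$ as in Lemma \ref{lem:norm}. Let $R$ be an \'etale $k$-algebra of degree $n$ with $C(R)\neq\emptyset$. Let $L/k$ be a field extension of degree $n$ such that
\begin{enumerate}
\item the group of its Galois closure contains $\Alt_n$,
\item $L\otimes k_v\cong R\otimes k_v$ for $v\in S$,
\item $L\otimes k_v$ is mild for $v\notin S$.
\end{enumerate}
Then there is a point $(x_v)\in\prod_vC(L\otimes k_v)=C(\AA_L)$ whose image lies in $V(\AA_L)^{\Br}$. For each $v\notin S$, there are infinitely many choices of $x_v$.
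\end{prop}

\begin{proof}
Take $Q\in C(R)$ and put $D=N(Q)$. For $v\in S$, let $x_v$ correspond to $Q$ under (2). For $v\notin S$, take $x_v$ from Lemma \ref{lem:norm}. Then $N(x_v)$ is linearly equivalent to $D$ at every place.

Let $\beta\in\Br(V_L)$. By Lemma \ref{lem:Br}, $\iota^*\beta$ differs by a constant class from $\gamma_L$ for some $\gamma\in\Br(C)$. Corestriction preserves local invariants, and evaluation of $\gamma$ on divisors respects linear equivalence. Summing over the places $w$ of $L$, we get
$$\sum_w\inv_w\beta(\iota(x_w))=\sum_v\inv_v\gamma(N(x_v))=\sum_v\inv_v\gamma(D)=0.\qedhere$$
\end{proof}

\subsubsection{Choosing an extension in a large set}
Elements of a large set have uncontrolled denominators. To get mildness at all places outside a finite set, we use pencils whose fibres are all mild, including the one at infinity.

Put $p(x)=\prod_{j=1}^{n-1}(x-j)$. Every monic polynomial of degree $n$ is uniquely of the form $f=h+cp$, where $h$ is monic of degree $n$ with no $x^{n-1}$ term. We use $(h,c)\in\Aff^{n-1}\times\Aff^1$ as coordinates on the space of such $f$.

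\begin{lemma}\label{lem:field}
Let $n\geq5$ and let $\Sigma\subset K^n$ be large. Let $S$ be a finite set of places of $K$ containing the archimedean ones. For $v\in S$, let $R_v$ be an \'etale $K_v$-algebra of degree $n$. Then there is $f\in\Sigma$ with Galois group $\Sm_n$ such that $K_v[x]/(f)$ is isomorphic to $R_v$ for $v\in S$ and is mild for $v\notin S$.
\end{lemma}

\begin{proof}
For each cycle type in $\Sm_n$, add to $S$ a new finite place, with $R_v$ unramified of that type. These algebras are mild. They force the Galois group to be $\Sm_n$, since no proper subgroup meets every conjugacy class. For $v\in S$, choose a polynomial $h_v+c_vp$ defining $R_v$. All nearby polynomials define the same algebra.

Consider the following condition on $h$: the map $-h/p\colon\PP^1\to\PP^1$ has degree $n$ and $2n-2$ distinct branch points. It is Zariski open. It is also nonempty. Indeed, for small $\epsilon\neq0$, the function $x+\sum_j\epsilon^2/(x-j)$ has the $2n-2$ distinct critical values $j\pm2\epsilon+O(\epsilon^2)$, and it has the form $h/p$ up to an additive constant.

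By Lemma \ref{lem:large}, we can choose $h$ satisfying this condition, close to $h_v$ for $v\in S$, and such that $\Sigma_h$ is large. Every geometric fibre of $-h/p$ is reduced, or has one double point and $n-2$ simple points. For $v$ outside a finite set $S'\supset S$, the map extends to a finite flat endomorphism of $\PP^1_{\Ocal_v}$ with the same property. By Hensel's lemma, its fibre over every $c\in\PP^1(K_v)$ other than a branch point is then mild.

The fibre over $\infty$ consists of $n$ distinct $K$-points. So at any place, the fibres sufficiently near it are split. By Lemma \ref{lem:large}(3), choose $c\in\Sigma_h$ close to $c_v$ for $v\in S$ and close to $\infty$ for $v\in S'\smallsetminus S$. Then $f=h+cp$ has the required properties.
\end{proof}

\subsection{Non-invariance for the Hasse principle}

\begin{prop}\label{prop:main}
Assume Conjecture \ref{conj:BL}. Let $X$ be hyperbolic over $K$, and let $Y$ be a $K$-variety with $X(K(Y))=\emptyset$. Let $\mathcal V\to Y$ be a smooth projective family of varieties and $\mathcal C\to Y$ a smooth projective family of curves. Let $\iota\colon\mathcal C\to\mathcal V$ be a $Y$-morphism that is $H^1$-trivial on the generic fibre. Then there are closed points $y\in Y$ and number fields $L\supset K(y)$ of arbitrarily large degree such that
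\begin{itemize}
\item $X(L)=\emptyset$,
\item some point of $\mathcal C_y(\AA_L)$ maps into $\mathcal V_y(\AA_L)^{\Br}$.
\end{itemize}
\end{prop}

\begin{proof}
After shrinking $Y$, there is a finite \'etale map $\pi\colon Y\to U$ onto a dense open subset of $\Aff^d$, and a projective embedding of $\mathcal C/Y$ of some degree $\delta$. By smooth proper base change, $\iota$ is $H^1$-trivial on every fibre, and the same integers $g$ and $r$ serve for all fibres. Take any multiple $n$ of $(\delta\deg\pi)!$ with
$$n>\max(n_0(r),\,2g+4,\,\deg\pi).$$

Let $B_n'\to B_n$ be as in the proof of Lemma \ref{lem:norm}, with the coordinates $(h,c)$ on $B_n$. The variety $B_n'$ is rational. By Lemma \ref{lem:hyp}(1) and (3), $X$ has no point over $K(Y\times B_n')$. Apply Corollary \ref{cor:spec} to $Y\times B_n'\to U\times B_n$, and let $\Sigma\subset K^d\times K^n$ be the resulting large set.

By Lemma \ref{lem:large}, there is $b\in U(K)$ such that $\Sigma_b$ is large, and in particular nonempty. So $\pi^{-1}(b)$ is a single closed point $y$. Put $k=K(y)$. For every $f\in\Sigma_b$, the algebra $L=k[x]/(f)$ is a field and $X(L)=\emptyset$.

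The curve $\mathcal C_y$ has a point over an extension of $k$ of degree at most $\delta$. Let $M$ be the Galois closure of that extension over $K$. Then $[M:K]$ divides $n$. Put $R_0=M^{n/[M:K]}$ and $R=k\otimes_KR_0$. Every factor of $R$ is $k$-isomorphic to $M$, so $\mathcal C_y(R)\neq\emptyset$.

Take the set of places of $k$ given by Lemma \ref{lem:norm} for $\mathcal C_y$ and $n$. Enlarge it so that it consists of all places above a finite set $S$ of places of $K$. Choose $f\in\Sigma_b$ by Lemma \ref{lem:field}, with $R_v=R_0\otimes K_v$. The Galois group of $f$ over $k$ has index less than $n$ in $\Sm_n$, so it contains $\Alt_n$. Thus $L=k[x]/(f)$ satisfies all three conditions of Proposition \ref{prop:BM}.
\end{proof}

\begin{cor}\label{cor:Clark}
Assume Conjecture \ref{conj:BL}. A smooth projective variety $X$ that is hyperbolic over $K$ and has no $K$-point violates the Hasse principle over infinitely many finite extensions of $K$.
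\end{cor}

\begin{proof}
In Proposition \ref{prop:main}, take $Y=\mathcal V=\Spec K$, and let $\mathcal C$ be a smooth curve on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Put $F_0=K(Y)$. By hypothesis $X(F_0)=\emptyset$. The generic fibre of $X\to Y$ is a smooth projective $F_0$-variety of positive dimension. By Bertini's theorem it contains a smooth projective curve $C_0$.

The Albanese map contracts $C_0$. So the image of $\pi_1(\overline{C}_0)$ in $\pi_1(\overline X)^{\mathrm{ab}}$ lies in the torsion subgroup, which is finite. The kernel $N$ of this homomorphism is therefore open, and it is normal in $\pi_1(C_0)$. Lemma \ref{lem:cover} gives a field $F_1=F_0(B)$ and a curve $C$ over $F_1$ that covers $C_0$ with geometric fundamental group $N$. The map $C\to X_{F_1}$ is $H^1$-trivial.

Put $F_2=F_1(\Pic^1_C)$. It is finitely generated and regular over $K$. By Lemma \ref{lem:hyp}(1) and (3), $X(F_2)=\emptyset$. Spread out $C$, its map to $X$, and the tautological $F_2$-point of $\Pic^1_C$ over a $K$-variety $Y'$ with function field $F_2$. Apply Proposition \ref{prop:main} with $\mathcal V=X\times Y'$. We obtain $y$ and $L$ with $X(L)=\emptyset$ and $X(\AA_L)^{\Br}\neq\emptyset$.

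Moreover $\Pic^1_{\mathcal C_y}$ has an $L$-point. The obstruction to representing it by a divisor lies in $\Br(L)$. It vanishes at every place because $\mathcal C_y(\AA_L)\neq\emptyset$, so it is zero. The resulting divisor pushes forward to a zero-cycle of degree one on $X_L$.

(2) Here $Y$ is a point or a smooth projective curve, so every rational map $Y\dashrightarrow X$ is a morphism. If there is none, sufficiency fails over some $L$ by (1). Suppose there is one, and that $X(\AA_L)^{\Br}\neq\emptyset$. Then $Y(\AA_L)^{\Br}\neq\emptyset$. So $Y(L)\neq\emptyset$, trivially or by Stoll's conjecture. Hence $X(L)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Theorem \ref{thm:B}(1) with $Y=\Spec K$.

Suppose that $\pi_1(\overline X)$ is finite. Lemma \ref{lem:cover}, with $N$ trivial, gives a field $F_1=K(B)$ and a finite \'etale cover $V\to X_{F_1}$ by a geometrically simply connected variety. Choose a smooth projective curve $C\subset V$. The inclusion is $H^1$-trivial. Put $F_2=F_1(\Pic^1_C)$, so that $X(F_2)=\emptyset$ as before.

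Spread out and apply Proposition \ref{prop:main} to $C\to V$. The fibre $\mathcal V_y$ is a geometrically connected \'etale cover of $X_{K(y)}$ of degree $|\pi_1(\overline X)|$. It is therefore geometrically simply connected, and Lemma \ref{lem:etBr} gives $X(\AA_L)^{\et,\Br}\neq\emptyset$. The zero-cycle is obtained as in the previous proof.
\end{proof}

\subsection{Non-invariance for weak approximation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The Albanese map contracts some curve on $\overline X$. Normalize it, and pass to the \'etale cover used in the proof of Theorem \ref{thm:B}. Over some finite extension $k/K$, this gives a nonconstant $H^1$-trivial map $\iota\colon C\to X_k$ with $C(k)\neq\emptyset$.

Let $n$ be large and put $R=k^n$. Lemma \ref{lem:field}, applied over $k$ to the set of all monic polynomials of degree $n$, gives a field $L$ as in Proposition \ref{prop:BM}. The set $X(L)$ is nonempty. It is finite, by Conjecture \ref{conj:BL} applied to the components of its Zariski closure.

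Let $T$ be any finite set of places of $L$. Choose a place $v\notin S$ of $k$ that lies below no place of $T$. In Proposition \ref{prop:BM} there are infinitely many choices of $x_v$, and $\iota$ has finite fibres. So the projection of $X(\AA_L)^{\Br}$ away from $T$ is infinite, and the finite set $X(L)$ is not dense in it.
\end{proof}

\section{Examples}

\subsection{Simply connected surfaces to which Theorem \ref{thm:A} applies}\label{ex:1}
Over any number field $K$ there is a Ch\^atelet surface $V$ with $V(\AA_K)\neq\emptyset$ and $V(\AA_K)^{\Br}=\emptyset$ \cite{Po09}. Let $X$ be the intersection of two general hypersurface sections of $V\times\PP^2$. For suitable large degrees, $X$ has ample cotangent bundle \cite{BD18}, so it is hyperbolic over $\overline K$. It is geometrically simply connected by the Lefschetz theorem, and $X(\AA_K)^{\Br}=\emptyset$ by functoriality.

One can also arrange $X(\AA_K)\neq\emptyset$. On a smooth projective variety of dimension at least three, every member of a Lefschetz pencil is geometrically integral. If the variety has an adelic point, then so do infinitely many members, by the fibration method \cite{Sk90}. Apply this twice, with general pencils.

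The surface $X$ then violates the Hasse principle over $K$ because of a Brauer--Manin obstruction. Under Conjecture \ref{conj:BL}, it violates the Hasse principle over infinitely many extensions with no \'etale Brauer--Manin obstruction.

\subsection{General type alone is not enough}
Let $Q$ be a conic with $Q(K)=\emptyset$. Let $X\subset Q\times\PP^2$ be a general hypersurface section of large degree containing $Q\times\{z\}$, where $z\in\PP^2(K)$. Then $X$ is a smooth, geometrically simply connected surface of general type with no $K$-point. There are morphisms $Q\to X\to Q$, so $X$ satisfies the Hasse principle over every finite extension of $K$. Thus the condition on subvarieties cannot be dropped from Theorem \ref{thm:A}.

\begin{thebibliography}{CDJLZ}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

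\bibitem[BD18]{BD18} D. Brotbek and L. Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. 212 (2018).

\bibitem[Cl09]{Cl09} P. L. Clark, \emph{Curves over global fields violating the Hasse principle}, arXiv preprint, 2009.

\bibitem[CDJLZ]{CDJLZ} P. Corvaja, J. Demeio, A. Javanpeykar, D. Lombardo and U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

\bibitem[CZ17]{CZ17} P. Corvaja and U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr, \emph{Jumps in Mordell--Weil rank and arithmetic surjectivity}, in: Arithmetic of higher-dimensional algebraic varieties, Birkh\"auser, 2004.

\bibitem[HS14]{HS14} Y. Harpaz and A. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

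\bibitem[Ie21]{Ie21} E. Ieronymou, \emph{The Brauer--Manin obstruction for zero-cycles on K3 surfaces}, Int. Math. Res. Not. (2021).

\bibitem[Ka81]{Ka81} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).

\bibitem[Ko87]{Ko87} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987.

\bibitem[Ko93]{Ko93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[La86]{La86} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986).

\bibitem[Li13]{Li13} Y. Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[Li18]{Li18} Y. Liang, \emph{Non-invariance of weak approximation properties under extension of the ground field}, arXiv preprint, 2018.

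\bibitem[MR18]{MR18} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. 140 (2018).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, manuscript, 11 December 2026, as cited in arXiv:2612.25347.

\bibitem[Po01]{Po01} B. Poonen, \emph{The Hasse principle for complete intersections in projective space}, in: Rational points on algebraic varieties, Birkh\"auser, 2001.

\bibitem[Po09]{Po09} B. Poonen, \emph{Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. 11 (2009).

\bibitem[Po10]{Po10} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010).

\bibitem[SW95]{SW95} P. Sarnak and L. Wang, \emph{Some hypersurfaces in $\PP^4$ and the Hasse-principle}, C. R. Acad. Sci. Paris 321 (1995).

\bibitem[Sk90]{Sk90} A. Skorobogatov, \emph{On the fibration method for proving the Hasse principle and weak approximation}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990.

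\bibitem[Sk99]{Sk99} A. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999).

\bibitem[Sm17]{Sm17} A. Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. 139 (2017).

\bibitem[St07]{St07} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).

\bibitem[Vi83]{Vi83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, in: Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. 1, 1983.

\bibitem[Wu21]{Wu21} H. Wu, \emph{Non-invariance of the Brauer--Manin obstruction for surfaces}, arXiv preprint, March 2021.

\end{thebibliography}

\end{document}
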